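# The heterovariant Gaussian log-Brunn–Minkowski inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milman, Nakamura and Tsuji proved a sharp Brunn–Minkowski inequality for three Gaussian measures with different covariances. We replace the Minkowski combination by the smaller logarithmic combination. In every dimension we characterize the covariances for which the stronger inequality holds with constant one. This inequality contains the log-Brunn–Minkowski inequality, the strong (B)-theorem and the Gaussian correlation inequality. We also find the sharp constant in further cases, including all covariances in the plane. The analogue for three sets is false.

## 1. Introduction

Let $\mathcal P_n$ be the set of positive definite $n\times n$ matrices. Write $\Sigma[v]=\langle\Sigma v,v\rangle$, and let $\gamma_\Sigma=N(0,\Sigma)$. A convex set $K$ of positive measure is *$\Sigma$-centered* if $\int_Kx\,d\gamma_\Sigma=0$. Such a set contains $0$ in its interior.

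Fix $\Sigma_1,\Sigma_2,\Gamma\in\mathcal P_n$ and $p\in(0,1)$. Throughout, $K$ is $\Sigma_1$-centered and $L$ is $\Sigma_2$-centered. With $\Sigma|_E$ the compression of $\Sigma$ to a subspace $E$, put
$$\beta(E)=\log\frac{\det\Gamma|_E}{(\det\Sigma_1|_E)^{1-p}(\det\Sigma_2|_E)^p},\qquad \beta_d=\max_{\dim E=d}\beta(E),\qquad C(\Gamma)=\max_{0\le d\le n}e^{\beta_d/2},$$
where $\beta_0=0$.

### Known results

Milman, Nakamura and Tsuji [MNT, Theorem 1.1] proved the sharp inequality
$$\gamma_{\Sigma_1}(K)^{1-p}\gamma_{\Sigma_2}(L)^p\le C(\kappa^2\Gamma)\,\gamma_\Gamma((1-\lambda)K+\lambda L),\qquad \kappa=\Big(\frac{1-p}{1-\lambda}\Big)^{1-p}\Big(\frac p\lambda\Big)^p\ge1, \tag{1}$$
for $\lambda\in(0,1)$. If $\Gamma\le\Sigma_1\sharp_p\Sigma_2$, the matrix geometric mean, the constant is at most $\kappa^n$ [MNT, Theorem 1.3]. This case contains the dimensional Gaussian Brunn–Minkowski inequality [EM] and the strong (B)-theorem [CFM]. Ammari [Am] independently proved (1) for any finite number of sets.

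The logarithmic combination of Böröczky, Lutwak, Yang and Zhang [BLYZ] is
$$K^{1-p}L^p=\{x:\langle x,v\rangle\le h_K(v)^{1-p}h_L(v)^p\ \text{ for all }v\neq0\},$$
where support functions may be infinite. The log-Brunn–Minkowski inequality $|K^{1-p}L^p|\ge|K|^{1-p}|L|^p$ was proved for symmetric bodies in an OpenAI preprint [OAI]. Liu, Sun and Xiong [LSX] extended it to bodies with centroid $0$. By Saroglou's theorem [Sa], the symmetric case transfers to any single even log-concave measure.

### New results

**Theorem 1.** *The inequality*
$$\gamma_{\Sigma_1}(K)^{1-p}\gamma_{\Sigma_2}(L)^p\le\gamma_\Gamma(K^{1-p}L^p) \tag{2}$$
*holds for all centered $K,L$ if and only if*
$$\Gamma[v]\le\Sigma_1[v]^{1-p}\,\Sigma_2[v]^p\quad\text{for all }v\in\mathbb R^n. \tag{3}$$

**Theorem 2.** *For arbitrary $\Sigma_1,\Sigma_2,\Gamma$, let $C_{\log}$ be the best constant in*
$$\gamma_{\Sigma_1}(K)^{1-p}\gamma_{\Sigma_2}(L)^p\le C_{\log}\,\gamma_\Gamma(K^{1-p}L^p).$$
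*Then*
$$\max_d\beta_d\le2\log C_{\log}\le\max_{k\in[0,n]}\min\{k\beta_1,\ \beta_n+(n-k)(\beta_{n-1}-\beta_n)\}.$$
*Moreover, $C_{\log}=C(\Gamma)$ in each of the following cases:*

- *(a) $\beta_1\le0$, which holds whenever $\beta$ is maximal at $E=\{0\}$;*
- *(b) $\beta_{n-1}\le\beta_n$, which holds whenever $\beta$ is maximal at $E=\mathbb R^n$;*
- *(c) $n\le2$;*
- *(d) $\Sigma_1,\Sigma_2,\Gamma$ are simultaneously diagonalizable by congruence.*

For $n\ge3$, outside cases (a), (b) and (d), we do not determine whether $C_{\log}=C(\Gamma)$.

**Comparison with (1).** By the AM–GM inequality, $\kappa^{-1}K^{1-p}L^p$ lies in the closure of $(1-\lambda)K+\lambda L$. So whenever $(\Sigma_1,\Sigma_2,\kappa^2\Gamma)$ falls under (a)–(d), inequality (1) holds with the same constant and this smaller set.

By Hölder's inequality in a common diagonalizing basis, $\Gamma\le\Sigma_1\sharp_p\Sigma_2$ implies (3). Also $\gamma_\Gamma(\kappa^{-1}M)\ge\kappa^{-n}\gamma_\Gamma(M)$ for every Borel set $M$. Hence Theorem 1 strengthens [MNT, Theorem 1.3] in all cases.

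**Other consequences.** Taking $\Sigma_1=\Sigma_2=\Gamma=rI$ and $r\to\infty$ in (2) gives the symmetric log-Brunn–Minkowski inequality.

Condition (3) reaches well beyond the geometric mean. On $\mathbb R^{n_1}\times\mathbb R^{n_2}$, let $K_1,K_2$ be $I$-centered, and take $p=\frac12$ and
$$\Sigma_1=\Sigma_2^{-1}=\operatorname{diag}(e^{2s}I,e^{-2s}I),\qquad K=e^sK_1\times e^{-s}K_2,\qquad L=e^{-s}K_1\times e^sK_2 .$$
Then $\Sigma_1\sharp_p\Sigma_2=I$ and $K^{1/2}L^{1/2}\subset\overline{K_1\times K_2}$. Let $\Gamma$ be any positive definite matrix with identity diagonal blocks. For $v=(v_1,v_2)$, $a=|v_1|$ and $b=|v_2|$,
$$\Gamma[v]\le a^2+b^2+2ab,\qquad\Sigma_1[v]\Sigma_2[v]=(a^2+b^2)^2+(2ab)^2\sinh^22s.$$
By Cauchy–Schwarz, $\tanh(2s)\Gamma$ satisfies (3). Letting $s\to\infty$ in (2) gives
$$\gamma_I(K_1)\gamma_I(K_2)\le\gamma_\Gamma(K_1\times K_2).$$
This is Royen's Gaussian correlation inequality [Ro], in the centered form of [NT].

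### Method

The proof has two new ingredients. First, we add an antisymmetric term to the moment-map computation of [OAI] and [LSX] (Proposition 7). This gives an infinitesimal form of (2). Second, we pass to the global inequality using the following consequence of the Hodge–Riemann relations.

**Theorem 3.** *Let $Z(G,h)=\mathbb P(X_j\le h_j\text{ for all }j)$, where $X\sim N(0,G)$ in $\mathbb R^N$. For every $\sigma\in(0,\infty)^N$, the function*
$$\Lambda_\sigma(G)=\max_{h\in\mathbb R^N}\big[\log Z(G,h)-\langle\sigma,h\rangle\big]$$
*is convex on the positive semidefinite matrices with positive diagonal.*

## 2. A moment-map inequality

Let $\mu=e^{-V}dx$ be a probability measure with barycenter $0$, where $V$ is smooth, $V''\ge I$, and $V''$ is bounded. Write $\mathbb E$ for integration against $\mu$. Repeated indices are summed, and matrices carry the Hilbert–Schmidt inner product.

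Lemmas 4–6 are known in substance [Kl, Fa, OAI, LSX]. We include proofs.

**Lemma 4.** *There is a smooth $\varphi$ with $0<\varphi''\le I$ such that $\nabla\varphi$ is a diffeomorphism of $\mathbb R^n$ pushing $e^{-\varphi}dz$ to $\mu$.*

*Proof.* Condition $\mu$ on the ball of radius $r$ and translate its barycenter to $0$. By [BB] and [Kl, Theorem 1.1], this measure is the image of $e^{-\varphi_r}dz$ under $\nabla\varphi_r$, for a smooth convex $\varphi_r$ with $a=\sup\|\varphi_r''\|<\infty$. Caffarelli's contraction theorem [Ca] shows that $\nabla\varphi_r$ is $\sqrt a$-Lipschitz. Hence $a\le1$.

Translate so that $g_r=\varphi_r-\varphi_r(0)\ge0$. Convexity gives $g_r(y)\ge\langle\nabla\varphi_r(z),y\rangle_+-\langle\nabla\varphi_r(z),z\rangle$. Integrating against $e^{-\varphi_r(z)}dz$, we get
$$c|y|-n\le g_r(y)\le|y|^2/2,$$
with $c>0$ independent of large $r$. Thus a subsequence of $\varphi_r$ converges in $C^1_{\rm loc}$, with dominated densities, to a convex $\varphi$ with $\varphi''\le I$ and the required push-forward.

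The equation $\det\varphi''=e^{V(\nabla\varphi)-\varphi}$ is then locally uniformly elliptic, so $\varphi$ is smooth by interior regularity. The image of $\nabla\varphi$ is open, convex and dense, so it is $\mathbb R^n$. ∎

Put $x=\nabla\varphi(z)$ and $\tau(x)=\varphi''(z)$. Let $\partial_i=\partial/\partial x_i$ and $D_i=\partial/\partial z_i=\tau_{ij}\partial_j$. The tensor $\varphi_{ijk}=D_k\tau_{ij}$ is symmetric. For scalar functions other than $\varphi$, subscripts and primes denote $x$-derivatives.

The adjoints in $L^2(\mu)$ are $\partial_i^*=V_i-\partial_i$ and $D_i^*=x_i-D_i$. They satisfy
$$D_i^*g=\partial_j^*(\tau_{ij}g),\qquad[\partial_i,\partial_j^*]=V_{ij},\qquad[D_i,D_j^*]=\tau_{ij}. \tag{4}$$
For vector and matrix fields, set $\delta w=\partial_i^*w_i$ and $(\delta W)_i=\partial_j^*W_{ij}$. Then $\delta\tau=x$. Define
$$Ag=\delta(\tau\nabla g)=\langle x,\nabla g\rangle-\langle\tau,g''\rangle,\qquad\mathcal L=A(A-1).$$
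For smooth $u$ and a constant antisymmetric matrix $\Omega$,
$$\delta(\tau u''\tau)=\tau\nabla(Au-u),\qquad\delta(\tau\Omega\tau)=\tau\Omega x,\qquad\delta(\tau\Omega x)=0. \tag{5}$$
The first two identities follow from $\delta(\tau F\tau)_i=\tau_{im}D_l^*F_{ml}-\varphi_{iml}F_{ml}$. The third expression equals $\langle x,\Omega x\rangle-\operatorname{tr}(\tau\Omega)=0$. In particular, $\mathcal Lu=\delta\delta(\tau u''\tau)$.

We use standard cutoffs $\chi=\chi_0(x/r)$ with $r\to\infty$. Since $\tau\le I$, the functions $A\chi$ are uniformly bounded, and they tend to $0$ pointwise.

**Lemma 5.** *The closure of $\mathcal L(C_c^\infty)$ in $L^2(\mu)$ is the orthogonal complement of the affine functions.*

*Proof.* A double divergence is orthogonal to affine functions. Conversely, let $f\in L^2$ be orthogonal to $\mathcal L(C_c^\infty)$. By elliptic regularity $f$ is smooth, and $g=Af$ solves $Ag=g$.

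Any smooth solution of $AF=aF$ with $a\ge0$ satisfies Caccioppoli's inequality
$$\mathbb E\zeta^2\tau[\nabla F]\le2a\,\mathbb E\zeta^2F^2+4\,\mathbb EF^2\tau[\nabla\zeta],\qquad\zeta\in C_c^\infty .$$
With $\zeta=\chi^3$, this and the product rule give $\|A(\chi^4g)\|_2\le c\|\chi^2g\|_2$. Since $\|\chi^2g\|_2^2=\mathbb EfA(\chi^4g)$, we get $g\in L^2$.

Taking $\zeta=\chi$ now shows that $f-g$ is constant and that $\tau[\nabla g]\in L^1$. Hence $A(\chi g)\to g$ in $L^2$, and
$$\mathbb E\langle(\chi g)'',\tau(\chi g)''\tau\rangle=\|A(\chi g)\|_2^2-\mathbb E\,\chi gA(\chi g)\to0 .$$
So $g$ and $f$ are affine. ∎

**Lemma 6.** *Let $R=\tau-A\tau$, with $A$ acting entrywise. Then*
$$R=\tau V''\tau+Q,\qquad Q_{il}=\partial_k\tau_{ij}\,\partial_j\tau_{kl}.$$
*Moreover $R\ge\tau^2$ and $\mathbb ER=\mathbb E\tau$. For entries $f,g$ of $\tau$, we have $2\mathbb E\langle\tau\nabla f,\nabla g\rangle=\mathbb E(fAg+gAf)$, with absolutely convergent integrals.*

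*Proof.* Apply $\partial_k$ to $\partial_j^*\tau_{ij}=x_i$, multiply by $\tau_{kl}$, and use (4). This gives
$$\tau_{il}=\partial_j^*\varphi_{ijl}+Q_{il}+(\tau V''\tau)_{il},$$
and $\partial_j^*\varphi_{ijl}=A\tau_{il}$. The matrix $Q$ is the Gram matrix of the matrices $\tau^{-1/2}(D_i\tau)\tau^{-1/2}$. Hence $R\ge\tau^2$.

Since $R\ge0$ and $\mathbb E\chi R=\mathbb E\chi\tau-\mathbb E\tau A\chi\to\mathbb E\tau$, the matrix $R$ is integrable with mean $\mathbb E\tau$. For the last claim, integrate $2\langle\tau\nabla f,\nabla g\rangle=fAg+gAf-A(fg)$ against $\chi$, treating $f=g$ first. ∎

For antisymmetric $\Omega$ and symmetric matrices $a,b$, put
$$q(a,b)=\operatorname{tr}(\Omega a\Omega^Tb).$$
This bilinear form is symmetric, and it is nonnegative when $a,b\ge0$. The case $\Omega=0$ of the next result is the tensor estimate of [OAI].

**Proposition 7.** *Let $u\in C_c^\infty$, $W=\tau(u''+\Omega)\tau$ and $w=\delta W$. Then $\delta w=\mathcal Lu$ and*
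$$\mathbb E(\mathcal Lu)^2\ge\mathbb E\langle V'',ww^T+W\tau^{-1}W^T\rangle-2\,\mathbb E\,q(\tau,R).$$

*Proof.* By (5), $w=\tau\nabla(Au-u)+\tau\Omega x$ and $\delta w=\mathcal Lu$. Thus $D_kw_i=(H^0+H^1+\tau\Omega\tau)_{ik}$, where
$$H^0_{ik}=D_iD_k(Au-u),\qquad H^1_{ik}=\varphi_{ikm}(\Omega x)_m$$
are symmetric. Put $H=H^0+H^1$.

All scalar integrands below are invariant under constant linear changes of coordinates. We write their values at each point in coordinates where $\tau=I$ at that point. For example, $|H|^2$ means $\operatorname{tr}((\tau^{-1}H)^2)$. With this convention, $\operatorname{tr}((\nabla w)^2)=|H|^2-q(\tau,\tau)$.

*Step 1.* By (4), every compactly supported field $F$ satisfies $\mathbb E(\delta F)^2=\mathbb EV''[F]+\mathbb E\operatorname{tr}((\nabla F)^2)$. Take $F=\chi w$, with $\chi=1$ near the support of $u$:
$$\mathbb E(\mathcal Lu)^2=\mathbb E\chi^2\big(V''[w]+|H|^2-q(\tau,\tau)\big)+2\,\mathbb E\chi\langle\nabla\chi,(H+\tau\Omega\tau)\Omega x\rangle .$$
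Because $\tau\le I$, the last term is $O(r^{-1})(1+\|\chi|H|\|_2)$. It follows that $|H|\in L^2$ and
$$\mathbb E(\mathcal Lu)^2=\mathbb E\big(V''[w]+|H|^2-q(\tau,\tau)\big). \tag{6}$$

*Step 2.* Put $W^0=\tau u''\tau$ and $\Theta=\tau(u''+2\Omega)$. Define
$$T_{ijk}=u_{ijk},\qquad P_{ijk}=u_{im}\varphi_{mjk},\qquad O_{ijk}=\Omega_{im}\varphi_{mjk}.$$
A tilde denotes interchange of the first two indices. Where $\tau=I$,
$$\partial_kW^0_{ij}=(T+P+\tilde P)_{ijk},\qquad\partial_j\Theta_{ki}=(T+P-2O)_{ijk}.$$

Multiply the identity $\partial_k(\delta W^0)_i=\partial_j^*\partial_kW^0_{ij}+(W^0V'')_{ik}$ by $\Theta_{ki}$ and integrate. Since
$$\operatorname{tr}(W^0V''\Theta)=\langle V'',W\tau^{-1}W^T\rangle-q(\tau,\tau V''\tau),$$
we obtain
$$\mathbb E\langle H^0,u''\rangle=\mathbb E\big(\langle T+P+\tilde P,\,T+P-2O\rangle+\langle V'',W\tau^{-1}W^T\rangle-q(\tau,\tau V''\tau)\big). \tag{7}$$

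Next use $D_kD_l^*\Theta_{il}=D_l^*D_k\Theta_{il}+(\Theta\tau)_{ik}$. By (5), its left side is $(H^0+2H^1+2\tau\Omega\tau)_{ik}$. Multiply by $u_{ik}$ and integrate:
$$\mathbb E\langle H^0+2H^1,u''\rangle=\mathbb E\big(\langle T,\,T+P-2O\rangle+|u''|^2\big). \tag{8}$$
Both integrations by parts have a compactly supported factor.

*Step 3.* Let $\Xi=2T+P+\tilde P$, so that $\tilde\Xi=\Xi$. Then
$$\langle\Xi,T+P-2O\rangle=\tfrac12|\Xi|^2-\langle\Xi,O+\tilde O\rangle\ge-|O|^2-\langle O,\tilde O\rangle .$$
Direct contraction gives $|O|^2=q(\tau,Q)$ and $\langle O,\tilde O\rangle=-q(\partial_k\tau,D_k\tau)$. By Lemma 6,
$$\mathbb E\,q(\partial_k\tau,D_k\tau)=\mathbb E\,q(\tau,\tau-R).$$
Add (7) and (8), and use $|H|^2\ge2\langle H,u''\rangle-|u''|^2$. This gives
$$\mathbb E|H|^2\ge\mathbb E\big(\langle V'',W\tau^{-1}W^T\rangle-q(\tau,R)+q(\tau,\tau-R)\big).$$
Substituting into (6) completes the proof. ∎

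## 3. Concavity along admissible paths

Call a $C^2$ path $\Sigma(t)$ in $\mathcal P_n$ *admissible* if for each $t$ there is a real matrix $B$ with
$$\dot\Sigma=B\Sigma+\Sigma B^T,\qquad\ddot\Sigma\ge4B\Sigma B^T. \tag{9}$$
This notion is invariant under congruence. The geodesics $Te^{2tS}T^T$, with $S$ symmetric, are admissible. Also, $\log\det$ is convex along admissible paths: at $\Sigma=I$ its second derivative is at least $4|B|^2-|B+B^T|^2\ge0$.

Following [LSX], we handle centering by an exponential tilt:
$$\tilde\gamma_\Sigma(K)=\inf_{\theta\in\mathbb R^n}\int_Ke^{\langle\theta,x\rangle}d\gamma_\Sigma .$$
This is monotone in $K$ and at most $\gamma_\Sigma(K)$. By convexity in $\theta$, equality holds when $K$ is $\Sigma$-centered.

Fix an $N\times n$ matrix $U$ with nonzero rows. For $h,s\in\mathbb R^N$, put
$$K(h)=\{x:Ux\le h\},\qquad\ell(\Sigma,s)=\log\tilde\gamma_\Sigma(K(e^s)),$$
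with inequalities and exponentials taken coordinatewise. The function $\ell$ is finite, since $K(e^s)$ contains a ball about $0$.

**Proposition 8.** *Let $s(t)$ be affine.*

- *(a) If $\Sigma(t)$ is admissible, then $\ell(\Sigma(t),s(t))$ is concave.*
- *(b) If $M(t)$ is admissible, then $\ell(M(t)^{-1},s(t))-\frac12\log\det M(t)$ is concave.*

*Proof.* Choose a smooth convex $\psi\ge0$ vanishing exactly on $(-\infty,1]$, with $\psi''$ compactly supported. As $m\to\infty$, the functions $\exp(-m\sum_j\psi(e^{-s_j}(Ux)_j))$ decrease to the indicator of $K(e^s)$. Decreasing limits commute with $\inf_\theta$ and preserve concavity. So we may replace the indicator by these functions.

In case (a), put $M=\Sigma^{-1}$. It suffices to compute at $t=0$, in coordinates where $M(0)=I$. Write
$$V_t=\tfrac12M(t)[x]+\sum_j\psi^j(e^{-b_jt}x),\qquad J(t)=-\min_\theta\log\int e^{\langle\theta,x\rangle-V_t}dx,$$
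where the $\psi^j$ are smooth convex functions with bounded derivatives. Claim (b) is $\ddot J\ge0$. Claim (a) is $\ddot J+\frac12(\log\det\Sigma)''\ge0$.

At the minimizing $\theta$, the probability measure $\mu\propto e^{\langle\theta,x\rangle-V_0}dx$ has barycenter $0$. Section 2 applies, with $V''=I+\sum_j(\psi^j)''$.

Let $f=-\dot V$, and let $f^\perp$ be its component orthogonal to the affine functions. Differentiating the minimum and using Lemma 5,
$$\ddot J=\mathbb E\ddot V-\|f^\perp\|_2^2=\inf_{u\in C_c^\infty}\mathbb E\big(\ddot V-2f\mathcal Lu+(\mathcal Lu)^2\big). \tag{10}$$

Take $W,w$ as in Proposition 7, and form the $n\times(n+1)$ matrices
$$X=[\,x,\ \tau^{1/2}\,],\qquad Y=[\,w,\ W\tau^{-1/2}\,].$$
The fields $\tau,W$ are bounded and $w$ grows at most linearly. So we may integrate by parts using $\delta\tau=x$ and $\delta W=w$. In particular, $\mathbb Exx^T=\mathbb E\tau=:\bar\tau$ and $\mathbb Ewx^T=\mathbb EW$.

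Put $S=-\dot M/2$, so that $f=S[x]+\sum_jb_j\langle x,\nabla\psi^j\rangle$. Then
$$\mathbb E\ddot V=\tfrac12\langle\ddot M,\bar\tau\rangle+\sum_jb_j^2\,\mathbb E\langle(\psi^j)'',XX^T\rangle,$$
$$\mathbb Ef\mathcal Lu=\mathbb E\langle\nabla f,w\rangle=\mathbb E\Big\langle S+\sum_jb_j(\psi^j)'',\,YX^T\Big\rangle .$$

Insert these formulas and Proposition 7 into (10). The terms containing $\psi^j$ add up to
$$\mathbb E\langle(\psi^j)'',(Y-b_jX)(Y-b_jX)^T\rangle\ge0 .$$
For the remaining terms, use $|Y|^2\ge2\langle B,YX^T\rangle-|BX|^2$, where $B$ is any matrix with symmetric part $S$. Since $B-S$ is antisymmetric, the resulting bound does not depend on $u$:
$$\ddot J\ge\tfrac12\langle\ddot M-4B^TB,\bar\tau\rangle+4\,\mathbb E\langle B-S,\tau\Omega\tau\rangle-2\,\mathbb E\,q(\tau,R). \tag{11}$$

For (b), let $B_0$ be the matrix in (9) for the path $M$. Taking $B=-B_0^T$ and $\Omega=0$ gives $\ddot J\ge0$.

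For (a), take $B$ from (9) and $\Omega=B-S$. We have
$$\ddot M=8S^2-\ddot\Sigma,\qquad(\log\det\Sigma)''=\operatorname{tr}(\ddot\Sigma-4S^2),\qquad BB^T+B^TB=2S^2+2\Omega\Omega^T.$$
Since $\bar\tau\le I$ and $\ddot\Sigma\ge4BB^T$, inequality (11) yields
$$\begin{aligned}\ddot J+\tfrac12(\log\det\Sigma)''&\ge2\,\mathbb E\big(q(I,I)-2q(I,\tau)+2q(\tau,\tau)-q(\tau,R)\big)\\&=2\,\mathbb E\,q(I-\tau,\ I-2\tau+R),\end{aligned}$$
where the equality uses $\mathbb ER=\mathbb E\tau$. This is nonnegative, because $I-\tau\ge0$ and $I-2\tau+R\ge(I-\tau)^2$. ∎

## 4. Proof of Theorem 3

We use the degree-two Hodge–Riemann relation of McMullen [Mc], in Timorin's formulation [Ti]. See also [vH].

> Let a simple polytope in $\mathbb R^d$, $d\ge4$, have support numbers $\eta_0$. Let $\mathcal V(\eta)$ be its volume polynomial as a function of the support numbers. If $\mathcal D$ is a homogeneous second-order differential operator with constant coefficients and $\nabla(\mathcal D\mathcal V)(\eta_0)=0$, then $(\mathcal D^2\mathcal V)(\eta_0)\ge0$.

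By Euler's identity, the hypothesis is the usual primitivity condition $\partial_{\eta_0}^{d-3}\mathcal D\mathcal V\equiv0$, and the conclusion is $\partial_{\eta_0}^{d-4}\mathcal D^2\mathcal V\ge0$.

Fix $G>0$ and a symmetric matrix $S$. In this section, $\partial_j=\partial/\partial h_j$.

*Step 1: an operator.* The Hessian of $\log Z$ in $h$ is negative definite. To see this, take $\varepsilon>0$ small and write
$$Z=\int e^{-F(h-x)}d\gamma_{G-\varepsilon I}(x),\qquad F=-\log Z(\varepsilon I,\cdot).$$
Here $F''>0$, by strict log-concavity of the one-dimensional normal distribution function. The Brascamp–Lieb variance inequality [BL] bounds $-\nabla^2\log Z$ below by an average of the positive definite matrices $((F'')^{-1}+G-\varepsilon I)^{-1}$.

Hence the matrix $\begin{pmatrix}Z&\nabla Z^T\\\nabla Z&\nabla^2Z\end{pmatrix}$ is invertible. For each point $h$, there is therefore a unique constant-coefficient operator
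$$\mathsf D=S_{jk}\partial_j\partial_k+b_j\partial_j+c\qquad\text{with}\qquad\mathsf DZ(h)=0,\quad\nabla\mathsf DZ(h)=0 .$$
Its coefficients depend continuously on $h$. We claim that
$$\mathsf D^2Z(h)\ge0. \tag{12}$$

*Step 2: approximating polytopes.* Choose $v_0,\dots,v_N\in\mathbb R^N$ with $\sum v_l=0$ and $\sum v_lv_l^T=G^{-1}$. A linear image of a regular simplex provides them. The conditions
$$x\in\mathbb R^N,\qquad y_l\in[0,\infty)^m,\qquad|y_l|_1\le a+\langle v_l,x\rangle/\sqrt m\qquad(0\le l\le N)$$
define a simplex of dimension $d=N+m(N+1)$, since there are $d+1$ inequalities.

Intersect this simplex with $\{x\le h\}$ and put $a=1+r/(m(N+1))$. Up to a constant factor, the volume is
$$\mathcal Z_m(r,h)=\int_{x\le h}F_m(r,x)\,dx,\qquad F_m=\prod_{l=0}^N\big(a+\langle v_l,x\rangle/\sqrt m\big)_+^m .$$
We have $F_m\to e^{r-G^{-1}[x]/2}$ locally uniformly, with all derivatives.

To dominate the derivatives, put $\Pi(y)=\prod_l(1+\langle v_l,y\rangle)$. On the compact simplex where all factors are nonnegative, $\Pi(y)\le e^{-c_1|y|^2}$ and $|\nabla\Pi(y)|\le c_2|y|$. By the chain rule, for $m\ge8$, all $(r,x)$-derivatives of $F_m$ of order at most four are bounded at $r=0$ by $c_3(1+|x|)^4e^{-c_1|x|^2/2}$.

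After translating the domain of integration, derivatives in $h$ fall on the integrand. Thus at $r=0$,
$$\mathcal Z_m\to\sqrt{\det(2\pi G)}\;e^rZ(G,h),\quad\text{with all }(r,h)\text{-derivatives of order at most four}. \tag{13}$$

*Step 3: proof of (12).* For $h$ outside a countable union of hyperplanes, our polytope at $r=0$ is simple for all large $m$. Consider
$$\mathcal D_m=S_{jk}\partial_j\partial_k+b_j^{(m)}\partial_j\partial_r+c^{(m)}\partial_r^2 .$$
The equations $\nabla_{r,h}\mathcal D_m\mathcal Z_m(0,h)=0$ form a linear system for $(b^{(m)},c^{(m)})$. By (13), this system converges to the invertible system defining $(b,c)$. So it is solvable for large $m$, and its solutions converge to $(b,c)$.

Every small change of the support numbers of a simplex is a translation followed by a dilation. Hence translations, together with the $r$- and $h$-directions, span all variations of the support numbers of our polytope. Volume is translation invariant, so the full gradient of $\mathcal D_m\mathcal V$ vanishes.

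The Hodge–Riemann relation now gives $\mathcal D_m^2\mathcal Z_m(0,h)\ge0$. By (13), inequality (12) follows for generic $h$, and then for all $h$ by continuity.

*Step 4: convexity.* On positive semidefinite matrices with positive diagonal, $Z(G,h)$ is jointly continuous, since the boundary of the orthant has probability zero. Also $Z\le\min_j\exp(-(h_j)_-^2/2G_{jj})$. Thus $Ze^{-\langle\sigma,h\rangle}\to0$ as $|h|\to\infty$, locally uniformly in $G$. So the maximum defining $\Lambda_\sigma$ is attained and is continuous in $G$.

Let $h$ be a maximizer for $G>0$. By the heat equation, the first two derivatives of $e^{ct}Z(G+2tS,h+tb)$ at $t=0$ are $\mathsf DZ(h)=0$ and $\mathsf D^2Z(h)\ge0$. Therefore
$$t\mapsto\log Z(G+2tS,h+tb)-\langle\sigma,h+tb\rangle$$
has nonnegative second derivative at $0$. It touches $\Lambda_\sigma(G+2tS)$ from below there.

A continuous function of one variable whose lower symmetric second derivative is everywhere nonnegative is convex. So $\Lambda_\sigma$ is convex on $\mathcal P_N$. Continuity extends this to the stated domain. ∎

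## 5. Proof of Theorems 1 and 2

The next lemma turns the infinitesimal inequality into a global one.

**Lemma 9.** *Let $\Phi:\mathcal P_n\to\mathbb R$ be concave along line segments and convex along admissible paths. Suppose that $\Phi(c\Sigma)=\Phi(\Sigma)+k\log c$ for $c>0$. Then $k\ge0$, $\Phi$ is nondecreasing, and*
$$\Phi(\Gamma)-(1-p)\Phi(\Sigma_1)-p\Phi(\Sigma_2)\le k\beta_1 .$$

*Proof.* Concavity on rays gives $k\ge0$. If $Y$ is a supergradient at $\Sigma$, then for every $P>0$,
$$\Phi(P)+k\log c\le\Phi(\Sigma)+\langle Y,cP-\Sigma\rangle.$$
Letting $c\to\infty$ gives $Y\ge0$. Hence $\Phi$ is nondecreasing.

Rescale $\Gamma$ so that $\beta_1=0$. It suffices to prove the inequality for $\Phi+\varepsilon\log\det$, which satisfies the same hypotheses. So we may assume that $\Phi$ has positive definite supergradients $Y_i$ at $\Sigma_i$, and that $\Phi\to-\infty$ at singular matrices. After a congruence, both $Y_1$ and $Y_2$ are diagonal.

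Put
$$d_j(t)=(\Sigma_1)_{jj}^{1-t}(\Sigma_2)_{jj}^t=d_j(0)e^{2b_jt},\qquad g(t)=\max\{\Phi(\Sigma):\Sigma_{jj}\le d_j(t)\text{ for all }j\}.$$
By homogeneity, $g$ is Lipschitz. Since the $Y_i$ are diagonal and nonnegative, $g(0)=\Phi(\Sigma_1)$ and $g(1)=\Phi(\Sigma_2)$. Since $\beta_1=0$, we have $\Phi(\Gamma)\le g(p)$. It remains to show that $g$ is convex.

Let $\Sigma$ be a maximizer at $t$, let $B=\operatorname{diag}(b_j)$, and let $\eta>0$. Consider
$$\Sigma(s)=\Sigma+s(B\Sigma+\Sigma B)+2s^2B\Sigma B+\eta s^2\Sigma .$$
This path satisfies (9) strictly at $s=0$. It is therefore admissible near $0$, with
$$B(s)=B+\tfrac12\big(\dot\Sigma(s)-B\Sigma(s)-\Sigma(s)B\big)\Sigma(s)^{-1}.$$
For small $|s|$ we have $\Sigma(s)_{jj}\le e^{2\eta s^2}d_j(t+s)$. Thus $g(t+s)\ge\Phi(\Sigma(s))-2k\eta s^2$, and
$$g(t+s)+g(t-s)-2g(t)\ge-4k\eta s^2 .$$
Since $\eta$ is arbitrary, the lower symmetric second derivative of $g$ is nonnegative. So $g$ is convex. ∎

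**Step 1: a transform of $\ell$.** Fix $U$ and $s^1,s^2\in\mathbb R^N$, and put $\bar s=(1-p)s^1+ps^2$. By Proposition 8, $\ell(\Gamma,\cdot)$ is concave. It is also nondecreasing, so it has a supergradient $\nu\ge0$ at $\bar s$. Define
$$\Phi(\Sigma)=-2\sup_s\big[\ell(\Sigma,s)-\langle\nu,s\rangle\big],\qquad k=\sum_j\nu_j .$$
At $\Gamma$, the supremum is attained at $\bar s$.

By Proposition 8(a), $\Phi$ is convex along admissible paths. Clearly $\Phi<\infty$. Every $\Sigma$ is an endpoint of a geodesic with midpoint $\Gamma$, so also $\Phi>-\infty$. Scaling gives $\Phi(c\Sigma)=\Phi(\Sigma)+k\log c$.

**Step 2: $\Phi$ is concave.** For $\sigma\in(0,\infty)^N$ and $\theta=U^T\sigma$, we claim that
$$\sup_{h>0}\big[\log\tilde\gamma_\Sigma(K(h))-\langle\sigma,h\rangle\big]=\Lambda_\sigma(U\Sigma U^T)-\tfrac12\Sigma[\theta]. \tag{14}$$
Completing the square, with $h'=h-U\Sigma\theta$, gives
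$$\log\int_{K(h)}e^{\langle\theta,x\rangle}d\gamma_\Sigma-\langle\sigma,h\rangle=\log\gamma_\Sigma(K(h'))-\langle\sigma,h'\rangle-\tfrac12\Sigma[\theta].$$
This proves "$\le$" in (14).

For the reverse inequality, let $h'$ attain $\Lambda_\sigma(U\Sigma U^T)$. Stationarity under translations of $K(h')$ shows that its $\gamma_\Sigma$-barycenter is $-\Sigma\theta$. So $e^{\langle\theta,x\rangle}d\gamma_\Sigma$, restricted to $K(h)=K(h')+\Sigma\theta$, has barycenter $0$. Hence $h>0$, and $\theta$ attains the infimum defining $\tilde\gamma_\Sigma(K(h))$. This proves (14).

By Theorem 3, the right side of (14) is convex in $\Sigma$. With the convention $0\log\infty=0$,
$$-\langle\nu,\log h\rangle=\sup_{\sigma>0}\Big[-\langle\sigma,h\rangle+\sum_j\nu_j\big(1+\log(\sigma_j/\nu_j)\big)\Big].$$
Exchanging the suprema shows that $-\Phi$ is a supremum of convex functions.

**Step 3: inverse covariances.** Put $\Phi^\circ(M)=\Phi(M^{-1})+\log\det M$. By Hölder's inequality,
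$$(M,\theta)\mapsto\log\int_{K(e^s)}e^{\langle\theta,x\rangle-M[x]/2}dx$$
is jointly convex. Taking the infimum in $\theta$, subtracting $\langle\nu,s\rangle$, and taking the supremum in $s$ preserves convexity in $M$. So $\Phi^\circ$ is concave. It is convex along admissible paths by Proposition 8(b), and $\Phi^\circ(cM)=\Phi^\circ(M)+(n-k)\log c$.

**Step 4: the constants.** Let $\Delta=\Phi(\Gamma)-(1-p)\Phi(\Sigma_1)-p\Phi(\Sigma_2)$. By the definition of $\Phi$,
$$(1-p)\ell(\Sigma_1,s^1)+p\,\ell(\Sigma_2,s^2)\le\ell(\Gamma,\bar s)+\Delta/2. \tag{15}$$

For unit $v$, we have $\det\Sigma|_{v^\perp}=\Sigma^{-1}[v]\det\Sigma$. So the quantity $\beta_1$ of the inverse triple $(\Sigma_1^{-1},\Sigma_2^{-1},\Gamma^{-1})$ equals $\beta_{n-1}-\beta_n$. Lemma 9, applied to $\Phi$ and to $\Phi^\circ$, gives $0\le k\le n$ and
$$\Delta\le k\beta_1,\qquad\Delta\le\beta_n+(n-k)(\beta_{n-1}-\beta_n). \tag{16}$$

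We check that $\Delta\le\max_d\beta_d$ in each case of Theorem 2.

- Cases (a) and (b) are immediate from (16).
- In case (c), use the first bound if $k\le1$ and the second if $k\ge n-1$. The bound used is a convex combination of two of the $\beta_d$.
- In case (d), assume all three matrices are diagonal. Let $\Gamma'$ be the entrywise minimum of $\Gamma$ and $\Sigma_1^{1-p}\Sigma_2^p$. It satisfies (3), so Lemma 9 gives $\Phi(\Gamma')\le(1-p)\Phi(\Sigma_1)+p\Phi(\Sigma_2)$. Monotonicity of $\Phi^\circ$ gives $\Phi(\Gamma)-\Phi(\Gamma')\le\log(\det\Gamma/\det\Gamma')$. The right side is $\beta(E)$ for $E=\operatorname{span}\{e_j:\Gamma_{jj}>\Gamma'_{jj}\}$.

**Step 5: general convex sets.** By the Lindelöf property, $K^{1-p}L^p$ is the intersection of countably many of its defining half-spaces. Their normals $v_j$ can be chosen so that $h_K(v_j)$ and $h_L(v_j)$ are finite.

Let $U$ have rows $v_1,\dots,v_N$, and put $s^1_j=\log h_K(v_j)$ and $s^2_j=\log h_L(v_j)$. The empty family is allowed, with $\ell=\Phi=0$. Since $K$ is centered,
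$$\gamma_{\Sigma_1}(K)=\tilde\gamma_{\Sigma_1}(K)\le e^{\ell(\Sigma_1,s^1)},$$
and similarly for $L$. Also $e^{\ell(\Gamma,\bar s)}\le\gamma_\Gamma(K(e^{\bar s}))$, which decreases to $\gamma_\Gamma(K^{1-p}L^p)$ as $N$ increases. Thus (15) and Step 4 prove all the upper bounds in Theorem 2.

For the lower bound, take $K=L=\varepsilon B_E\times E^\perp$, where $B_E$ is the closed unit ball of $E$, as in [MNT]. Then $K^{1-p}L^p=K$, and letting $\varepsilon\to0$ gives $C_{\log}\ge e^{\beta(E)/2}$. This proves Theorem 2.

Condition (3) says exactly that $\beta_1\le0$. So Theorem 1 follows from (16) and the lower bound. ∎

## 6. The analogue for three sets fails

Lemma 9 uses the simultaneous diagonalization of two matrices. This restriction is real: although (1) extends to several sets [Am], Theorems 1 and 2(c) do not.

Let $\cosh s=2$, take equal weights $1/3$, and set
$$\Sigma_{1,2}=\begin{pmatrix}e^{\pm s}&1/8\\1/8&e^{\mp s}\end{pmatrix},\qquad\Sigma_3=\begin{pmatrix}1&1/2\\1/2&1\end{pmatrix},\qquad\Gamma=\begin{pmatrix}1&1/3\\1/3&1\end{pmatrix}.$$
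For unit $v$ and $z=2v_1v_2\in[-1,1]$,
$$\prod_i\Sigma_i[v]\ge(1+z/2+3z^2)(1+z/2)\ge(1+z/3)^3=\Gamma[v]^3 .$$
Also $\prod_i\det\Sigma_i=\frac34(63/64)^2>(8/9)^3=(\det\Gamma)^3$. So the sharp constant in Ammari's inequality for Minkowski combinations is $1$.

Let $K_i=\{x:|x_j|\le a\sqrt{(\Sigma_i)_{jj}},\ j=1,2\}$. The logarithmic combination of these three rectangles lies in $[-a,a]^2$.

For standard normal variables with correlation $\rho\in(0,1)$, write
$$P_\rho=\mathbb P(|X_1|\le a,\ |X_2|\le a)=1-2\mathbb P(|X_1|>a)+J_\rho,$$
where, as $a\to\infty$,
$$J_\rho=\mathbb P(|X_1|>a,\ |X_2|>a)=\exp\Big(-\frac{(1+o(1))a^2}{1+\rho}\Big).$$
Since $J_{1/2}/J_{1/3}\to\infty$, for large $a$ we have
$$\prod_i\gamma_{\Sigma_i}(K_i)=P_{1/8}^2P_{1/2}>P_{1/3}^3=\gamma_\Gamma([-a,a]^2)^3 .$$
So the logarithmic inequality for three sets fails with that constant.
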